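\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\nN}{\mathcal N}
\newcommand{\fat}[1]{\lVert #1\rVert}
\newcommand{\lc}{^{\wedge}_{\ell}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{On the mod-$\ell$ rigidity of the classifying space for commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

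\begin{abstract}
We show that the classifying space for commutativity, $B(\ZZ,G)$, is a complete invariant of a compact connected Lie group. Two such groups are isomorphic if and only if $B(\ZZ,G)\simeq B(\ZZ,H)$, and the $\ell$-completions of $B(\ZZ,G)$ and $B(\ZZ,H)$ are equivalent if and only if those of $BG$ and $BH$ are. One implication in the second statement is the invariance theorem of Okay and Williams. We also extend their theorem to compact Lie groups with arbitrary groups of components, and determine exactly which maps induce mod-$\ell$ equivalences on $B(\ZZ,-)$. All the results hold for each of the nilpotent classifying spaces $B(q,G)$. They rest on a calculation of the homotopy classes of maps from the classifying space of a finite $\ell$-group to the $\ell$-completion of $B(q,G)$.
\end{abstract}

\maketitle

\section{Introduction}

The commuting tuples in a topological group $G$ form a simplicial subspace of the bar construction. Its realization is the classifying space for commutativity, written $B_{\mathrm{com}}G$ or $B(\ZZ,G)$. It is the first term of a filtration
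\[
B(\ZZ,G)=B(2,G)\subset B(3,G)\subset\cdots\subset BG
\]
due to Adem, Cohen and Torres-Giese \cite{ACT12}, in which $B(q,G)$ is built from the tuples that generate nilpotent subgroups of class less than $q$. These spaces are studied for compact Lie groups in \cite{AG15,AV,AGV,OW20} and for finite groups in \cite{O14,GV}.

Let $G$ and $H$ be compact Lie groups and let $\ell$ be a prime. Okay and Williams \cite[\S6.1]{OW20} proved that, if $\pi_0G$ and $\pi_0H$ are $\ell$-groups, an equivalence $BG\lc\simeq BH\lc$ gives an equivalence $B(\ZZ,G)\lc\simeq B(\ZZ,H)\lc$. They also observed that the statement is false without the hypothesis on components. This leaves two questions. How much of $BG$ is lost in passing to $B(\ZZ,G)$, and what is true for general compact Lie groups?

For connected groups, nothing is lost. We prove that for compact connected $G$ and $H$, every prime $\ell$ and every $q\ge2$,
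\begin{align}
B(q,G)\lc\simeq B(q,H)\lc&\iff BG\lc\simeq BH\lc,\label{eq:A}\\
B(q,G)\simeq B(q,H)&\iff G\cong H.\label{eq:B}
\end{align}
These are Theorems \ref{thm:local} and \ref{thm:integral}. The equivalences on the left are abstract: they need not be compatible with the maps to $BG$ and $BH$. For disconnected groups we recover the identity component $G^\circ$ in the same sense, and Example \ref{ex:finite} shows that the whole group cannot be recovered.

To answer the second question we replace $BG\lc$ by the fibrewise completion $B_\ell G$ of $BG$ over $B\pi_0G$. The two agree when $\pi_0G$ is an $\ell$-group. For arbitrary compact Lie groups, a based map $f:B_\ell G\to B_\ell H$ induces a map $B(q,G)\lc\to B(q,H)\lc$. Theorem \ref{thm:maps} says that the induced map is an equivalence \emph{if and only if} $f$ is an equivalence on universal covers and $\pi_1f:\pi_0G\to\pi_0H$ is a bijection on elements of $\ell$-power order. The theorem of Okay and Williams is the ``if'' direction in the case where $q=2$ and both groups of components are $\ell$-groups. Their Friedlander--Mislin theorem for homotopy orbits also extends to all $q$; see Theorem \ref{thm:FM}.

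We know of no earlier converse to the invariance theorem. The closest result is that of Antol\'in-Camarena, Gritschacher and Villarreal \cite{AGVhigher}, by which $B(\ZZ,G)\to BG$ is an equivalence only when $G$ is abelian. The counterpart of \eqref{eq:B} for $BG$ is a theorem of Notbohm \cite{Not95}. Theorem \ref{thm:maps} is analogous to Mislin's description of the homomorphisms that induce mod-$\ell$ equivalences of ordinary classifying spaces \cite{Mis90}.

Our construction of induced maps follows \cite{OW20}: one approximates by finite $\ell$-groups and applies the theorem of Dwyer and Zabrodsky. For $q>2$ this needs a finiteness property of nilpotent subgroups. For the converse statements, we present $B(q,G)$ as the Borel construction of a compact space of cosets, and use the generalized Sullivan conjecture to calculate $[BP,B(q,G)\lc]$ for finite $\ell$-groups $P$. The idea of reading group theory off such sets is familiar from \cite{Mis90,MP96}. Here they determine the $\ell$-adic root datum of $G^\circ$; at the prime $2$ this uses abelian subgroups that lie in no torus. The classification of $\ell$-compact groups \cite{AGMV08,AnG09,Mol07} then gives \eqref{eq:A}. It is not needed for \eqref{eq:B} or for Theorem \ref{thm:maps}.

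\section{Preliminaries}

Throughout, $\ell$ is a prime and $q,q'\ge2$ are integers. Unless otherwise stated, $G$ and $H$ are compact Lie groups. We write $c_g$ for conjugation by $g$ and $Z_G(-)$ for centralizers. An \emph{$\ell$-element} is an element whose order is a power of $\ell$. ``Of class $<q$'' means nilpotent of class less than $q$.

\subsection{Realizations}
Spaces are compactly generated. We write $\fat{X_\bullet}$ for the realization of a semi-simplicial space, and for the fat realization of a simplicial space. It preserves degreewise weak equivalences and degreewise homology isomorphisms \cite{ERW19}. If the degeneracies of a simplicial space are closed cofibrations, then $\fat{X_\bullet}\to|X_\bullet|$ is an equivalence \cite[Appendix A]{Seg74}.

\subsection{Mod-$\ell$ equivalences and completions}
A \emph{mod-$\ell$ equivalence} is a map inducing an isomorphism on $H_*(-;\FF_\ell)$. Equivalently, its Bousfield--Kan completion is a homotopy equivalence \cite[I.5.5]{BK72}. Completion does not change $\pi_0$. By the \emph{fibre lemma} \cite[II.5]{BK72}, it preserves a fibre sequence of connected spaces if the fundamental group of the base is a finite $\ell$-group.

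\begin{lem}\label{lem:compare}
Consider a map of fibrations over connected bases that is a mod-$\ell$ equivalence on total spaces and on bases. Suppose it induces an isomorphism between the fundamental groups of the bases, and that these are finite $\ell$-groups. Then it is a mod-$\ell$ equivalence on fibres.
\end{lem}
\begin{proof}
Call the common fundamental group $\pi$. The module $\FF_\ell[\pi]$ has a finite filtration with trivial quotients. Hence both maps remain mod-$\ell$ equivalences after pulling back to the universal covers of the bases. Now apply Zeeman's comparison theorem to each component of the total space.
\end{proof}

\begin{defn}
Let $B_\ell G\to B\pi_0G$ be the fibrewise $\ell$-completion \cite[I.8]{BK72} of $BG\to B\pi_0G$.
\end{defn}

There is a natural based map $BG\to B_\ell G$. The space $B_\ell G$ has fundamental group $\pi_0G$ and universal cover $(BG^\circ)\lc$. More generally, its connected covering spaces are the $B_\ell G'$ for open subgroups $G'\subset G$. If $\pi_0G$ is an $\ell$-group, the fibre lemma identifies $B_\ell G$ with $BG\lc$.

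\subsection{Spaces of homomorphisms}
Let $F^\bullet$ be the cosimplicial group, free of rank $n$ in degree $n$, for which $\Hom(F^\bullet,G)$ is the bar construction. Let $\tau_\infty^n$ be the largest quotient of $F^n$ of class $<q$. For $1\le k<\infty$, let $\tau_k^n$ be the largest quotient of $\tau_\infty^n$ of exponent dividing $\ell^k$; this is a finite $\ell$-group. These quotients form cosimplicial groups, and we put
\[
B(\tau_k,G)=|\Hom(\tau_k^\bullet,G)|,\qquad B(q,G)=B(\tau_\infty,G).
\]
The degeneracies are inclusions of compact real algebraic sets, so they are closed cofibrations. If $G$ has class $<q$, then $B(q,G)=BG$.

We shall use four standard facts about compact Lie groups.
\begin{enumerate}
\item[(L1)] If $P$ is finite, then $\Hom(P,G)$ is a finite union of conjugacy classes (see \cite[\S5.1]{OW20}). Its path components are therefore the $G^\circ$-orbits.
\item[(L2)] A closed smooth $G$-manifold, or a finite-dimensional representation of $G$, has finitely many conjugacy classes of isotropy groups. Every closed subgroup is an isotropy group in some representation \cite[IV.1, 0.5.2]{Bre72}.
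\item[(L3)] If $K,K'\subset G$ are closed subgroups, then the conjugates of $K$ contained in $K'$ form finitely many $K'$-conjugacy classes \cite[II.5.7]{Bre72}.
\item[(L4)] Every component of $G$ contains an element of finite order, because a closed abelian subgroup is the product of a torus and a finite group. Hence $\ell$-elements of $\pi_0G$ lift to $\ell$-elements of $G$.
\end{enumerate}

\section{$B(q,G)$ as a homotopy colimit}

Decompositions over posets of subgroups appear in \cite{ACT12,O14} for finite groups, and in \cite{AG15,OW20} for compact Lie groups when $q=2$. We need one for every $q$.

\subsection{Poset of nilpotent subgroups}
The first lemma is a version of a classical fact about nilpotent linear groups.

\begin{lem}\label{lem:index}
There is a number $b$, depending only on $G$ and $q$, such that $[N:Z(N)]\le b$ for every subgroup $N\subset G$ of class $<q$.
\end{lem}
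\begin{proof}
Embed $G$ in $U(m)$, and let $N_i\subset U(m_i)$ be the images of $N$ on the irreducible summands of $\CC^m$. By Schur's lemma, $Z(N_i)$ consists of scalars. Suppose $x\in N_i$ is central modulo $Z(N_i)$. For $y\in N_i$, the commutator $[x,y]$ is a scalar of determinant $1$, so $[x^{m_i},y]=[x,y]^{m_i}=1$. Thus the centre of $N_i/Z(N_i)$ has exponent dividing $m_i$. It follows that $N_i/Z(N_i)$ has exponent dividing $m_i^q$ \cite[5.2.22]{Rob96}.

The group $N/Z(N)$ embeds in $\prod_iN_i/Z(N_i)$, so its exponent divides $(m!)^q$. It acts faithfully by conjugation on the linear span of $N$ in the matrix algebra $M_m(\CC)$. By Burnside's theorem \cite[8.1.11]{Rob96}, the order of a complex linear group of finite exponent is bounded in terms of its degree and its exponent.
\end{proof}

By Zorn's lemma, every subgroup of class $<q$ lies in a maximal one, and the maximal ones are closed. Let $\nN$ be the poset of intersections of nonempty families of maximal subgroups of class $<q$. A subgroup $P$ of class $<q$ lies in a least member of $\nN$, which we denote by $\widehat P$.

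\begin{pro}\label{pro:finite}
There are finitely many conjugacy classes of strictly increasing chains in $\nN$.
\end{pro}
\begin{proof}
Let $N$ be maximal. Adjoining an element of $Z_G(N)$ to $N$ gives a group of class $<q$, so $Z(N)=Z_G(N)$. At most $m^2$ elements of $N$ suffice to span the linear span of $N$ in $M_m(\CC)$. Hence $Z(N)$ is an isotropy group for the conjugation action on $G^{m^2}$. By (L2), there are finitely many possibilities for $Z=Z(N)$ up to conjugacy. Given $Z$, the group $N/Z$ is a subgroup of order at most $b$ in the compact Lie group $Z_G(Z)/Z$. By (L1), there are finitely many conjugacy classes of maximal $N$.

By (L2), there is then a single representation $V$ in which every maximal $N$ is an isotropy group. A member of $\nN$ is the pointwise stabilizer of a subspace of $V$, and so is an isotropy group in $V^{\dim V}$. Thus $\nN$ has finitely many conjugacy classes.

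The members of a strict chain are pairwise nonconjugate, so the lengths of chains are bounded. Conjugation by an element of $N_i$ preserves each term of a chain $N_i\subset\dots\subset N_j$. The result now follows from (L3), by choosing the terms of a chain from the top down.
\end{proof}

\subsection{The decomposition}
Topologize $\nN$ as the disjoint union of its orbits. Let $\nN_j\subset\nN^{j+1}$ be the space of strict chains $\sigma=(\sigma(0)\subsetneq\dots\subsetneq\sigma(j))$. It is a finite disjoint union of orbits $G/G_\sigma$, and is empty for large $j$. For $1\le k\le\infty$ define
\[
Y_j(\tau_k^n)=\{(\sigma,x)\in\nN_j\times\Hom(\tau_k^n,G)\mid \operatorname{im}x\subset\sigma(0)\}
\cong\coprod_{[\sigma]}G\times_{G_\sigma}\Hom(\tau_k^n,\sigma(0)).
\]
Realizing in the variable $n$ gives
\begin{equation}\label{eq:D}
D_j(\tau_k)=|Y_j(\tau_k^\bullet)|\cong\coprod_{[\sigma]}G\times_{G_\sigma}B(\tau_k,\sigma(0)).
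\end{equation}
Omitting terms of $\sigma$ makes both constructions semi-simplicial in $j$.

\begin{thm}\label{thm:decomp}
For $1\le k\le\infty$, the projection $\fat{D_\bullet(\tau_k)}\to B(\tau_k,G)$ is a weak equivalence.
\end{thm}
\begin{proof}
We may use fat realizations in both variables and interchange them. It is then enough to show that
\[
p:\fat{Y_\bullet(\tau_k^n)}\to\Hom(\tau_k^n,G)
\]
is an equivalence for each $n$. The target is a compact polyhedron. For $N\in\nN$, the space $\Hom(\tau_k^n,N)$ is $N^n$ if $k=\infty$. Otherwise it is finite, by (L1) and Lemma \ref{lem:index}. So each $Y_j(\tau_k^n)$ is a finite disjoint union of closed manifolds. The source of $p$ is obtained by attaching finitely many spaces $Y_j\times\Delta^j$ along $Y_j\times\partial\Delta^j$, and is therefore a compact finite-dimensional ANR.

The fibre $p^{-1}(x)$ is the realization of the space of chains whose terms contain $\operatorname{im}x$. There is a least such term, $\widehat{\operatorname{im}x}$. It is isolated among them, since none of its other conjugates can contain it. Hence $p^{-1}(x)$ is a cone. A surjection of compact finite-dimensional ANRs with contractible fibres is a homotopy equivalence \cite[Theorem 1.2]{Lac69}.
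\end{proof}

\subsection{The space of cosets}
Let $C_j$ be the space of pairs $(\sigma,g\sigma(0))$ with $\sigma\in\nN_j$ and $g\in G$, topologized as a quotient of $\nN_j\times G$. The face maps omit a term of $\sigma$, and $d_0$ also replaces $g\sigma(0)$ by $g\sigma(1)$. Let $G$ act by left translation of the coset, and put $C=\fat{C_\bullet}$. For finite groups this is a coset poset as in \cite{GV}; compare also \cite[Theorem 6.5]{AG15}.

The action on $C_j$ extends to $G\times G$ by
\[
(a,b)\cdot(\sigma,g\sigma(0))=(b\sigma b^{-1},ag\sigma(0)b^{-1}),
\]
and the extended action has finitely many orbits. Consequently $C_j$ is a finite union of closed smooth $G$-manifolds, and $\nN_j\times G\to C_j$ is a fibre bundle. Moreover, $C_j\to\nN_j$ is a locally trivial bundle of $G$-spaces with fibres $G/\sigma(0)$.

\begin{pro}\label{pro:coset}
There are weak equivalences
\[
B(q,G)\longleftarrow\fat{D_\bullet(\tau_\infty)}\longrightarrow EG\times_GC.
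\]
For $N\in\nN$, they identify the inclusion $BN\subset B(q,G)$ with the map $BN\to EG\times_GC$ given by the $N$-fixed vertex $(N,N)$.
\end{pro}
\begin{proof}
The first map is that of Theorem \ref{thm:decomp}. We have $B(\tau_\infty,N)=BN=EN/N$, with $EN\subset EG$. Define $D_j(\tau_\infty)\to EG\times_GC_j$ by $(\sigma,[e])\mapsto[e,(\sigma,\sigma(0))]$ for $e\in E\sigma(0)$. These maps commute with the faces. Each is a map of bundles over $\nN_j$, given on fibres by the equivalences $EN/N\to EG/N$. Realizing gives the second map, and the last assertion holds by construction.
\end{proof}

\section{Mod-$\ell$ homology of $B(q,G)$}

In a nilpotent group $N$, the $\ell$-elements form a locally finite subgroup $N_\ell$, which commutes with every element of finite order prime to $\ell$ \cite[5.2.7]{Rob96}. We give $N_\ell$ the discrete topology.

\begin{lem}\label{lem:nil}
Let $N$ be a nilpotent compact Lie group. Then $N^\circ$ is a central torus, $N=N_\ell\cdot Z_N(N_\ell)$, and $BN_\ell\to BN$ is a mod-$\ell$ equivalence.
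\end{lem}
\begin{proof}
The centre is closed and has finite index by Lemma \ref{lem:index}, so it contains $N^\circ$. By (L4), every element of $N$ is the product of an $\ell$-element, an element of finite order prime to $\ell$, and an element of $N^\circ$. The last two factors centralize $N_\ell$.

Again by (L4), the image of $N_\ell$ in $\pi_0N$ is the Sylow $\ell$-subgroup $\Sigma$, which is a direct factor of $\pi_0N$. Thus $BN_\ell\to BN$ is a map of fibrations over the mod-$\ell$ equivalence $B\Sigma\to B\pi_0N$. On fibres it is the mod-$\ell$ equivalence $B(\ZZ/\ell^\infty)^r\to BU(1)^r$. Both extensions are central, so the Serre spectral sequences have constant coefficients and are isomorphic.
\end{proof}

The next result is known for finite groups \cite[Theorem 3.4]{O14} and for $q=2$ \cite[\S4]{OW20}.

\begin{thm}\label{thm:approx}
Let $G$ be a compact Lie group or a discrete locally finite group. Then
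\[
\hocolim_{k<\infty}B(\tau_k,G)\to B(q,G)
\]
is a mod-$\ell$ equivalence.
\end{thm}
\begin{proof}
Let $G$ be a compact Lie group. By Theorem \ref{thm:decomp}, it suffices to show that $\hocolim_kD_j(\tau_k)\to D_j(\tau_\infty)$ is a mod-$\ell$ equivalence for each $j$. By \eqref{eq:D}, this is a map of bundles over $\nN_j$, given on fibres by $\hocolim_kB(\tau_k,N)\to BN$ with $N\in\nN$. The finite sets $\Hom(\tau_k^n,N)$ have union $(N_\ell)^n$. So the map on fibres is $BN_\ell\to BN$ up to equivalence, and Lemma \ref{lem:nil} applies. For a locally finite group, take the filtered colimit over its finite subgroups.
\end{proof}

\section{Mapping spaces}

In this section $P$ is a finite $\ell$-group.

\subsection{Maps into $B_\ell G$}

\begin{thm}[{\cite{DZ87}, \cite[Proposition 7.5]{BrK02}; see \cite[\S5.2]{OW20}}]\label{thm:DZ}
The natural maps
\[
EG\times_G\Hom(P,G)\to\Map(BP,BG)\to\Map(BP,BG\lc)
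\]
are mod-$\ell$ equivalences. The components of the last space correspond to the conjugacy classes of homomorphisms $\rho:P\to G$, and are equivalent to the spaces $BZ_G(\rho)\lc$.
\end{thm}

\begin{pro}\label{pro:based}
The map $\Hom(P,G)\to\Map_*(BP,B_\ell G)$ is a mod-$\ell$ equivalence.
\end{pro}
\begin{proof}
Both sides are disjoint unions of pieces indexed by the homomorphisms $\psi:P\to\pi_0G$. By covering space theory, the pieces indexed by $\psi$ do not change if $G$ is replaced by the preimage of $\psi(P)$. We may therefore assume that $\pi_0G$ is an $\ell$-group, so that $B_\ell G\simeq BG\lc$. The composite in Theorem \ref{thm:DZ} is a map of fibrations over $BG\to BG\lc$, and our map is the induced map of fibres. Apply Lemma \ref{lem:compare}.
\end{proof}

For a based space $Y$, put $\Phi_q(Y)=\hocolim_{k<\infty}\fat{\Map_*(B\tau_k^\bullet,Y)}$. This functor preserves weak equivalences and based homotopies. Theorem \ref{thm:approx} and Proposition \ref{pro:based} give the following.

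\begin{cor}\label{cor:zigzag}
There are mod-$\ell$ equivalences, natural in $G$,
\[
B(q,G)\longleftarrow\hocolim_{k<\infty}\fat{\Hom(\tau_k^\bullet,G)}\longrightarrow\Phi_q(B_\ell G).
\]
\end{cor}

These maps become equivalences after completion. A based map $f:B_\ell G\to B_\ell H$ therefore determines a homotopy class
\[
f_\sharp:B(q,G)\lc\to B(q,H)\lc .
\]
If $f$ comes from a homomorphism $\phi$, then $f_\sharp$ is the completion of $B(q,\phi)$.

Write $\langle\rho\rangle$ for the $G^\circ$-orbit of $\rho:P\to G$. Proposition \ref{pro:based} identifies these orbits with the based homotopy classes of maps $BP\to B_\ell G$. Under this identification, conjugation by $\pi_0G$ is the usual action of the fundamental group. So $f$ also induces a map
\[
f_*:\Hom(P,G)/G^\circ\to\Hom(P,H)/H^\circ,
\]
equivariant with respect to $\pi_1f$. If $P$ has class $<q$, then
\begin{equation}\label{eq:compat}
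f_*\langle\rho\rangle=\langle\rho'\rangle\quad\Longrightarrow\quad f_\sharp\circ B\rho\simeq B\rho':BP\to B(q,H)\lc.
\end{equation}
To see this, apply $\Phi_q$ to a based homotopy $f\circ B\rho\simeq B\rho'$, and use the naturality of Corollary \ref{cor:zigzag} for $\rho$ and $\rho'$.

\subsection{Maps into $B(q,G)$}

\begin{defn}\label{def:R}
Consider the homomorphisms $\rho:P\to G$ whose image has class $<q$. Let $R_q(P,G)$ be the quotient of this set by the equivalence relation generated by $\rho\sim c_g\rho$, where
\begin{enumerate}
\item $g\in G^\circ$, or
\item $g$ and $\rho(P)$ generate a group of class $<q$.
\end{enumerate}
We write $[\rho]$ for the class of $\rho$.
\end{defn}

The set $R_q(P,G)$ is contravariant in $P$. Each class is a finite union of $G^\circ$-orbits inside one $G$-orbit, and in particular is compact. We shall use the generalized Sullivan conjecture in the following form.

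\begin{thm}[\cite{Car91,Lan92}]\label{thm:sullivan}
If $X$ is a finite $P$-CW complex, then $(X^P)\lc\to(X\lc)^{hP}$ is a weak equivalence.
\end{thm}

\begin{thm}\label{thm:classes}
The assignment $\rho\mapsto B\rho$ induces a bijection, natural in $P$,
\[
R_q(P,G)\xrightarrow{\ \cong\ }[BP,B(q,G)\lc].
\]
\end{thm}
\begin{proof}
For a $G$-space $Y$, let $\Fix(G,Y)$ be the space of pairs $(\rho,y)\in\Hom(P,G)\times Y$ such that $\rho(P)$ fixes $y$. Such a pair determines a map $BP\to EG\times_GY$. We first show that this gives a bijection
\begin{equation}\label{eq:fix}
\pi_0\Fix(G,C)/G\to[BP,(EG\times_GC)\lc].
\end{equation}

Following a device of Quillen \cite{Qui71}, embed $G$ in $U=U(m)$ and put $X=U\times_GC$. Then $EU\times_UX\simeq EG\times_GC$. This space is connected by Proposition \ref{pro:coset}, and $BU$ is simply connected, so $X$ is connected. The fibre lemma gives a fibre sequence
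\[
X\lc\to(EU\times_UX)\lc\to BU\lc.
\]
Let $\lambda:P\to U$ be a homomorphism. Completing the $P$-invariant map $EP\times X\to EU\times_UX$ identifies the homotopy pullback of this sequence along $B\lambda$ with the Borel construction of $P$ acting on $X\lc$. Hence the homotopy fibre of
\[
\Map(BP,(EU\times_UX)\lc)\to\Map(BP,BU\lc)
\]
over $B\lambda$ is $(X\lc)^{hP}$.

The space $X$ is built by attaching finitely many compact smooth $P$-manifolds $(U\times_GC_j)\times\Delta^j$ along their boundaries. It is therefore $P$-homotopy equivalent to a finite $P$-CW complex. By Theorem \ref{thm:sullivan}, the set of components of the fibre is $\pi_0(X^{\lambda(P)})$. The centralizer $Z_U(\lambda)$ is a product of unitary groups and so is connected. By Theorem \ref{thm:DZ}, the components of the base are then simply connected. We obtain
\[
[BP,(EU\times_UX)\lc]=\coprod_{\lambda\in\Hom(P,U)/U}\pi_0(X^{\lambda(P)})=\pi_0\Fix(U,X).
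\]
The projection to $U/G$ shows that $\Fix(U,X)=U\times_G\Fix(G,C)$. Since $U$ is connected, this proves that \eqref{eq:fix} is a bijection.

It remains to identify the source of \eqref{eq:fix}. We have $\Fix(G,C)=\fat{\Fix(G,C_\bullet)}$. A vertex is a triple $(\rho,N,gN)$ with $g^{-1}\rho(P)g\subset N$. Send it to
\[
[c_g^{-1}\rho]\in R_q(P,G).
\]
By relation (2), this does not depend on the representative $g$ of the coset. It is $G$-invariant, and it takes the same value at both ends of an edge. It is also constant along paths in the space of vertices. Indeed, along a path $g$ can be chosen continuously, and then $c_g^{-1}\rho$ stays in one $G^\circ$-orbit by (L1). We have thus defined a map $\pi_0\Fix(G,C)/G\to R_q(P,G)$.

In the other direction, send $\rho$ to the class of $(\rho,N,N)$, where $N\in\nN$ contains $\rho(P)$. The choice of $N$ does not matter, since every choice contains $\widehat{\rho(P)}$. Relation (1) is respected, by conjugating along a path from $1$ to $g$. For relation (2), choose $N$ to contain $g$ as well; then $g\cdot(\rho,N,N)=(c_g\rho,N,N)$. The two maps are mutually inverse because $(\rho,N,gN)=g\cdot(c_g^{-1}\rho,N,N)$. Finally, Proposition \ref{pro:coset} shows that $(\rho,N,N)$ corresponds to $B\rho:BP\to BN\subset B(q,G)$.
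\end{proof}

\subsection{Rigid subgroups}
We shall need subgroups for which relation (2) can be controlled. Call a finite $\ell$-subgroup $P\subset G$ of class $<q$ \emph{rigid} if $g\in P\cdot Z_G(P)$ whenever $g$ and $P$ generate a group of class $<q$. When $q=2$, every finite abelian $\ell$-subgroup is rigid.

For a torus $T$, let $T_k$ be the subgroup of elements of order dividing $\ell^k$. The union $T_\infty$ of these subgroups is dense in $T$; we regard it as a discrete group.

\begin{lem}\label{lem:rigid}
\leavevmode
\begin{enumerate}
\item[(a)] If $\rho:P\to G$ has rigid image, then $[\rho]=\{c_g\rho c_p\mid g\in G^\circ,\ p\in P\}$.
\item[(b)] If $T\subset G$ is a torus, then $T_k$ is rigid for all large $k$.
\item[(c)] Every $\ell$-element of $G$ lies in a rigid subgroup.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The set on the right is contained in $[\rho]$. Its members have rigid image, so it is closed under both generating relations, and these relations are symmetric.

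(b) By Proposition \ref{pro:finite}, the increasing sequence $\widehat{T_k}$ stabilizes. So $\widehat{T_k}\supset T$ for large $k$. If $N\in\nN$ contains $g$ and such a $T_k$, then $T\subset N^\circ$, and $g$ centralizes $T$ by Lemma \ref{lem:nil}.

(c) Given an $\ell$-element $x$, choose $Q$ maximal among the subgroups of class $<q$ that contain $x$ and consist of $\ell$-elements. It is locally finite, and its centre has finite index. So there are finite subgroups $P\subset Q$ with $x\in P$ and $Q=P\cdot Z(Q)$. Choose one for which $\widehat P$ is maximal. Adjoining an element of $Q$ to $P$ cannot enlarge $\widehat P$, so $Q\subset\widehat P$. Suppose $N\in\nN$ contains $g$ and $P$. Then $Q\subset N_\ell$, and hence $Q=N_\ell$. Lemma \ref{lem:nil} gives $g\in Q\cdot Z_N(Q)=P\cdot Z_N(Q)$.
\end{proof}

\section{Recovering the root datum}

Fix maximal tori $T\subset G^\circ$ and $S\subset H^\circ$. Let $L_G$ and $L_H$ be their cocharacter lattices, and let $W_G$ and $W_H$ be the Weyl groups of $G^\circ$ and $H^\circ$. The reflections in $W_G$ are the maps $s_\alpha(x)=x-\alpha(x)\alpha^\vee$, where $\alpha$ is a root.

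A homomorphism $\theta:T_\infty\to S_\infty$ is the same thing as a linear map $L_G\otimes\ZZ_\ell\to L_H\otimes\ZZ_\ell$. We call $\theta$ an \emph{isomorphism of $\ell$-adic root data} if it is bijective, $\theta W_G\theta^{-1}=W_H$, and $\beta\theta\in\ZZ_\ell^\times\alpha$ whenever $\theta s_\alpha\theta^{-1}=s_\beta$. The last condition is equivalent to $\theta(\ZZ_\ell\alpha^\vee)=\ZZ_\ell\beta^\vee$, so this agrees with the definition in \cite{AnG09}.

\begin{pro}\label{pro:root}
Suppose $\eta:R_q(A,G)\to R_{q'}(A,H)$ is a bijection, defined and natural for finite abelian $\ell$-groups $A$. Then there is an isomorphism of $\ell$-adic root data $\theta:T_\infty\to S_\infty$ such that $\eta[\rho]=[\theta\rho]$ for every $\rho:A\to T_\infty$.
\end{pro}
\begin{proof}
\emph{The torus.} Naturality for $A\to1$ shows that $\eta$ preserves the class of the trivial homomorphism, and this class has no other member. Restricting to cyclic subgroups, we see that $\eta$ preserves kernels.

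Let $i_k:T_k\to G$ be the inclusion. The classes $\eta[i_k]\subset\Hom(T_k,H)$ form an inverse system of nonempty compact spaces under restriction. A point of the limit is an injective homomorphism $\theta:T_\infty\to H$ with $[\theta|_{T_k}]=\eta[i_k]$ for all $k$. The image of $\theta$ is abelian and divisible, so its closure is a torus. After conjugating by an element of $H^\circ$, we may assume $\theta(T_\infty)\subset S_\infty$. Thus $\dim T\le\dim S$, and by symmetry the two tori have the same dimension $r$. An injective endomorphism of $(\ZZ/\ell^\infty)^r$ is bijective, so $\theta$ is an isomorphism. Every $\rho:A\to T_\infty$ factors through some $T_k$, and naturality gives $\eta[\rho]=[\theta\rho]$.

\emph{The Weyl group.} We claim that an automorphism $w$ of $T_\infty$ lies in $W_G$ if and only if $[w|_{T_k}]=[i_k]$ for all $k$. Necessity is clear. Conversely, suppose the condition holds. By Lemma \ref{lem:rigid}(a) and (b), the nested compact sets
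\[
\{g\in G^\circ\mid c_g=w\text{ on }T_k\}
\]
are nonempty. An element of their intersection normalizes $T$ and induces $w$. The same criterion holds in $H$, and $\eta$ carries one criterion to the other. So $\theta W_G\theta^{-1}=W_H$.

\emph{The roots.} Identify the two $\ell$-adic lattices by $\theta$, and suppose $s_\alpha=s_\beta$. Then $\alpha=u\beta$ and $\beta^\vee=u\alpha^\vee$ for some $u\in\QQ_\ell^\times$. Assume for a contradiction that $u$ is not a unit. Interchanging $G$ and $H$ if necessary, we may suppose $u\in\ell\ZZ_\ell$. Then $\alpha$ and $\beta^\vee$ are divisible by $\ell$ in their respective integral lattices. Since $\alpha(\alpha^\vee)=2$, we must have $\ell=2$.

Put $T'=(\ker\alpha)^\circ$ and $S'=(\ker\beta)^\circ$. These tori have dimension $r-1$, and $\theta(T'_k)=S'_k$. The group $Z_{G^\circ}(T')$ is connected, with roots $\pm\alpha$. It is generated by $T'$ and its derived group, which has the image of $\alpha^\vee$ as a maximal torus. The character $\alpha/2$ is trivial on $T'$ and is a left inverse of $\alpha^\vee:U(1)\to T$. So the derived group is $SU(2)$, and it meets $T'$ trivially. On the other hand, $\beta^\vee:U(1)\to S$ is not injective. So the derived group of $Z_{H^\circ}(S')$ is $SO(3)$, which has trivial centre. Therefore
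\[
Z_{G^\circ}(T')=T'\times SU(2),\qquad Z_{H^\circ}(S')=S'\times SO(3).
\]

Choose $k\ge1$ so large that $Z_{G^\circ}(T'_k)=Z_{G^\circ}(T')$. Let $V\subset SO(3)$ be a Klein four-group, and put $A=S'_k\times V\subset H^\circ$. This is an abelian $2$-group of rank $r+1$. The class of its inclusion is $\eta[\rho]$ for some injective $\rho:A\to G$.

Every cyclic subgroup of $A$ is $H^\circ$-conjugate into $S_\infty$. By the first step, the restriction of $\rho$ to that subgroup is $G$-conjugate to a homomorphism into $T_\infty$. Hence $\rho(A)\subset G^\circ$. Likewise $\rho|_{S'_k}$ is $G$-conjugate to $\theta^{-1}|_{S'_k}$. So a conjugate of $\rho(A)$ contains $T'_k$, and therefore lies in $T'\times SU(2)$. But finite abelian subgroups of $SU(2)$ are cyclic, so those of $T'\times SU(2)$ have rank at most $r$. This is a contradiction.
\end{proof}

\section{Applications}

\subsection{Homotopy invariance and its converse}
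We first determine when the map $f_\sharp$ is an equivalence. The answer does not depend on $q$.

\begin{thm}\label{thm:maps}
Let $G$ and $H$ be compact Lie groups, let $q\ge2$, and let $f:B_\ell G\to B_\ell H$ be a based map. Then $f_\sharp:B(q,G)\lc\to B(q,H)\lc$ is a homotopy equivalence if and only if
\begin{enumerate}
\item[(i)] the map of universal covers $f^\circ:(BG^\circ)\lc\to(BH^\circ)\lc$ is a homotopy equivalence, and
\item[(ii)] $\pi_1f:\pi_0G\to\pi_0H$ restricts to a bijection between the sets of $\ell$-elements.
\end{enumerate}
\end{thm}
\begin{proof}
Write $a=\pi_1f$ and $K=\ker a$, and let $P$ denote a finite $\ell$-group. If (i) holds, then $B_\ell G$ is the homotopy pullback of $B_\ell H\to B\pi_0H$ along $Ba$. In that case
\begin{equation}\label{eq:pullback}
\begin{tikzcd}
\Map_*(BP,B_\ell G)\arrow[r]\arrow[d]&\Map_*(BP,B_\ell H)\arrow[d]\\
\Hom(P,\pi_0G)\arrow[r]&\Hom(P,\pi_0H)
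\end{tikzcd}
\end{equation}
is a homotopy pullback square with discrete bottom row.

\emph{Sufficiency.} Assume (i) and (ii). The bottom map of \eqref{eq:pullback} is injective by (ii). Also by (ii), the order of $K$ is prime to $\ell$, and every $\psi:P\to\pi_0H$ has image in $\operatorname{im}a$. A Sylow $\ell$-subgroup of $a^{-1}(\psi(P))$ then maps isomorphically onto $\psi(P)$, so $\psi$ lifts. The bottom map is thus a bijection, and the top map is a weak equivalence. Taking $P=\tau_k^n$ shows that $\Phi_q(f)$ is a weak equivalence, and hence so is $f_\sharp$.

\emph{Necessity of} (i). Assume from now on that $f_\sharp$ is an equivalence. By Theorem \ref{thm:classes}, it induces natural bijections $\eta:R_q(P,G)\to R_q(P,H)$. By \eqref{eq:compat}, these are induced by $f_*$ when $P$ has class $<q$. Let $\theta$ be given by Proposition \ref{pro:root}. For large $k$ the abelian group $S_k$ is rigid, so $f_*\langle i_k\rangle=\langle\theta|_{T_k}\rangle$. Lifting based homotopies to the universal cover, we find that the square
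\[
\begin{tikzcd}
BT\lc\arrow[r,"B\theta"]\arrow[d]&BS\lc\arrow[d]\\
(BG^\circ)\lc\arrow[r,"f^\circ"]&(BH^\circ)\lc
\end{tikzcd}
\]
commutes up to homotopy on each $BT_k$. For large $k$ we have $Z_{H^\circ}(S_k)=S$. The relevant component of $\Map(BT_k,(BH^\circ)\lc)$ is then simply connected, by Theorem \ref{thm:DZ}. So the $\lim^1$ term in the Milnor sequence vanishes, and the square commutes up to homotopy on $BT_\infty$. Since $BT_\infty\to BT\lc$ is a mod-$\ell$ equivalence and $(BH^\circ)\lc$ is $\ell$-complete, the square itself commutes up to homotopy.

A choice of homotopy gives a map $v:(G^\circ/T)\lc\to(H^\circ/S)\lc$ of vertical fibres. Both flag manifolds have dimension $2d$, where $d$ is the number of reflections in $W=W_G\cong W_H$. Both have mod-$\ell$ cohomology of total dimension $|W|$. The product of the positive roots is a class in $H^{2d}(BT;\ZZ_\ell)$. It restricts on $G^\circ/T$ to the Euler class, which is $\pm|W|$ times a generator of $H^{2d}(G^\circ/T;\ZZ_\ell)\cong\ZZ_\ell$. The same holds for $H$.

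Because $\theta$ is an isomorphism of root data, $B\theta^*$ takes the product of the positive roots of $H$ to a unit multiple of that of $G$. Hence $v^*$ is an isomorphism on $H^{2d}(-;\ZZ_\ell)$. By Poincar\'e duality, $v^*$ is injective on mod-$\ell$ cohomology, and by counting dimensions it is bijective. So $v$ is an equivalence. Since $B\theta$ is an equivalence, $f^\circ$ is one too.

\emph{Necessity of} (ii). We may now use \eqref{eq:pullback}. A bar will denote the image in a group of components.

Suppose $K$ has an element of order $\ell$. Then \eqref{eq:pullback} provides a nontrivial $\rho:\ZZ/\ell\to G$ for which $f_*\langle\rho\rangle$ is trivial. This contradicts the injectivity of $\eta$. So the order of $K$ is prime to $\ell$.

Let $\bar x\in\pi_0G$ be an $\ell$-element. By (L4) and Lemma \ref{lem:rigid}(c), it lies in $\bar P$ for some rigid subgroup $P\subset G$. Let $\rho$ be the inclusion of $P$, and let $g\in G$ satisfy $\bar g\in K$. Equivariance gives $f_*\langle c_g\rho\rangle=f_*\langle\rho\rangle$, so $[c_g\rho]=[\rho]$. By Lemma \ref{lem:rigid}(a), $\bar g$ normalizes $\bar P$. The commutator of $\bar g$ and $\bar x$ therefore lies in $K\cap\bar P=1$. Thus $K$ centralizes $\bar x$, and $\bar x$ is the only $\ell$-element of the coset $\bar xK$. This proves that $a$ is injective on $\ell$-elements.

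Finally, let $\bar y\in\pi_0H$ be an $\ell$-element. Choose a rigid subgroup $P\subset H$ with $\bar y\in\bar P$, and let $\rho'$ be its inclusion. Since $\eta$ is surjective, Lemma \ref{lem:rigid}(a) gives $\rho:P\to G$ and $p\in P$ with $f_*\langle\rho\rangle=\langle\rho'c_p\rangle$. On fundamental groups this says that $a$ maps $\overline{\rho(P)}$ onto $\bar P$. So $\bar y$ is the image of an $\ell$-element.
\end{proof}

We record two special cases. The ``if'' part of the first, for $q=2$, is the theorem of Okay and Williams.

\begin{cor}
Suppose $\pi_0G$ and $\pi_0H$ are $\ell$-groups. A based map $f:BG\lc\to BH\lc$ induces an equivalence $B(q,G)\lc\to B(q,H)\lc$ if and only if $f$ is an equivalence.
\end{cor}

\begin{cor}\label{cor:hom}
A homomorphism $G\to H$ of compact Lie groups induces a mod-$\ell$ equivalence $B(q,G)\to B(q,H)$ if and only if $BG^\circ\to BH^\circ$ is a mod-$\ell$ equivalence and $\pi_0G\to\pi_0H$ is a bijection on $\ell$-elements.
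\end{cor}

\subsection{Rigidity}
We turn to equivalences that are not assumed to come from a map of classifying spaces.

\begin{thm}\label{thm:local}
Let $G$ and $H$ be compact Lie groups. If $B(q,G)\lc\simeq B(q',H)\lc$ for some $q,q'\ge2$, then $(BG^\circ)\lc\simeq(BH^\circ)\lc$. If $G$ and $H$ are connected, the following are equivalent:
\begin{enumerate}
\item $BG\lc\simeq BH\lc$;
\item $B(q,G)\lc\simeq B(q,H)\lc$ for all $q\ge2$;
\item $B(\ZZ,G)\lc\simeq B(\ZZ,H)\lc$;
\item $B(q,G)\lc\simeq B(q',H)\lc$ for some $q,q'\ge2$;
\item $G$ and $H$ have isomorphic $\ell$-adic root data.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm:classes}, an equivalence $B(q,G)\lc\simeq B(q',H)\lc$ gives a natural bijection $R_q(-,G)\cong R_{q'}(-,H)$. By Proposition \ref{pro:root}, the $\ell$-adic root data of $G^\circ$ and $H^\circ$ are isomorphic. These are the root data of the connected $\ell$-compact groups with classifying spaces $(BG^\circ)\lc$ and $(BH^\circ)\lc$. Connected $\ell$-compact groups with isomorphic root data have equivalent classifying spaces \cite[Theorem 1.2]{AnG09}. This proves the first assertion, and also (4)$\Rightarrow$(5)$\Rightarrow$(1). Theorem \ref{thm:maps} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) is immediate.
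\end{proof}

For the integral statement, we need one map of tori that works at all primes.

\begin{thm}\label{thm:integral}
Let $G$ and $H$ be compact Lie groups. If some map $e:B(q,G)\to B(q',H)$ induces an isomorphism on integral homology, then $G^\circ\cong H^\circ$ as Lie groups. In particular, compact connected Lie groups $G$ and $H$ are isomorphic if and only if $B(q,G)\simeq B(q,H)$.
\end{thm}
\begin{proof}
Every map from the classifying space of a torus to that of a compact Lie group is homotopic to one induced by a homomorphism \cite{Not91}. So the composite
\[
BT\subset B(q,G)\xrightarrow{\ e\ }B(q',H)\subset BH
\]
is homotopic to $B\phi$ for a homomorphism $\phi$, which we may take to have image in $S$.

Fix a prime $\ell$. The completion of $e$ is an equivalence, so Theorem \ref{thm:classes} and Proposition \ref{pro:root} attach to it an isomorphism $\theta$ of $\ell$-adic root data. The restrictions of $\phi$ and $\theta$ to $T_k$ induce homotopic maps $BT_k\to BH\lc$. By Theorem \ref{thm:DZ}, they are conjugate in $H$. By compactness, a single $h\in H$ satisfies $\phi|_{T_\infty}=c_h\theta$. Then $hS_\infty h^{-1}\subset S$, so $h$ normalizes $S$ and $c_h$ is an automorphism of the root datum of $H^\circ$. Thus $\phi$ induces an isomorphism of $\ell$-adic root data.

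This holds for every $\ell$. Hence $\phi$ induces an isomorphism $L_G\to L_H$ that carries $W_G$ to $W_H$. Corresponding roots differ by a rational factor which is a unit at every prime, and so is $\pm1$. The same is then true of the coroots. Therefore $\phi$ is an isomorphism of integral root data, and $G^\circ\cong H^\circ$ by the isomorphism theorem \cite[\S4, no.~9]{Bou82}.
\end{proof}

\begin{rem}
If $G^\circ$ is nonabelian in Theorem \ref{thm:integral}, then also $q=q'$. Indeed, $G$ contains $SU(2)$ or $SO(3)$, and so it contains a finite $2$-group $P$ of class exactly $q-1$. The bijection $R_q(P,G)\cong R_{q'}(P,H)$ preserves kernels, so $P$ has class $<q'$. Hence $q\le q'$, and the argument is symmetric.
\end{rem}

\begin{example}
Okay and Williams noted that $B(\ZZ,Sp(n))\lc\simeq B(\ZZ,SO(2n+1))\lc$ for odd $\ell$. By Theorem \ref{thm:local}, the same holds for every $q$, and it fails for every $q$ when $\ell=2$.

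Similarly, $B(q,U(n))\lc\simeq B(q,SU(n)\times U(1))\lc$ if and only if $\ell\nmid n$. In one direction, use the $n$-fold covering homomorphism. In the other, the quotient of the character lattice by the roots is $\ZZ$ for the first group and $\ZZ\oplus\ZZ/n$ for the second.
\end{example}

\begin{example}
Let $\ell$ be odd and $n\ge1$, and consider $SO(2n)\subset O(2n)\subset SO(2n+1)$. On ordinary classifying spaces, the second inclusion is a mod-$\ell$ equivalence and the first is not. By Corollary \ref{cor:hom}, the opposite is true on $B(q,-)$. By Theorem \ref{thm:local}, the spaces $B(q,O(2n))\lc$ and $B(q,SO(2n+1))\lc$ are not even abstractly equivalent.
\end{example}

\begin{example}\label{ex:finite}
Connectedness in \eqref{eq:A} and \eqref{eq:B} cannot be weakened to the assumption that the groups of components are $\ell$-groups. The following is an instance of Baer's construction of groups from Lie rings. Let $\ell$ be odd, let $M=\ZZ/\ell^2\times\ZZ/\ell\times\ZZ/\ell$, and put $\omega(x,y)=x_1y_2-x_2y_1\in\ZZ/\ell$. For $z=(\ell,0,0)$ or $z=(0,0,1)$, the product
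\[
x*y=x+y+\omega(x,y)z
\]
makes $M$ into a group $M_z$. Two elements commute exactly when $\omega(x,y)=0$, and then $x*y=x+y$. So the space $B(\ZZ,M_z)$ is the same for both choices of $z$. However, the abelianization of $M_z$ is $M/\langle z\rangle$, so $H_1(BM_z;\FF_\ell)$ has dimension $3$ for the first choice and $2$ for the second.
\end{example}

\subsection{The Friedlander--Mislin comparison}
Let $\mathbf G$ be a reductive Chevalley group, let $p\ne\ell$ be a prime, and put $\Gamma=\mathbf G(\bar\FF_p)$. Let $K\subset\mathbf G(\CC)$ be a maximal compact subgroup. Friedlander and Mislin \cite{FM84} constructed a mod-$\ell$ equivalence $B\Gamma\to B\mathbf G(\CC)\simeq BK$. It is proved in \cite[\S6.2]{OW20} that the induced map
\begin{equation}\label{eq:FM}
\Map(BP,B\Gamma)\to\Map(BP,BK)
\end{equation}
is a mod-$\ell$ equivalence for every finite $\ell$-group $P$. The case $q=2$ of the next theorem is deduced there. With Theorem \ref{thm:approx} available, the same deduction applies to all $q$.

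\begin{thm}\label{thm:FM}
For every $q\ge2$, there is a zigzag of mod-$\ell$ equivalences between $E\Gamma\times_\Gamma B(q,\Gamma)$ and $EK\times_KB(q,K)$.
\end{thm}
\begin{proof}
For $J=\Gamma$ and for $J=K$, consider the maps
\[
EJ\times_JB(q,J)\longleftarrow\hocolim_{k<\infty}\fat{EJ\times_J\Hom(\tau_k^\bullet,J)}\longrightarrow\hocolim_{k<\infty}\fat{\Map(B\tau_k^\bullet,BJ)}.
\]
The left one is a mod-$\ell$ equivalence because the map of Theorem \ref{thm:approx} is equivariant. The right one is a weak equivalence for the discrete group $\Gamma$, and a mod-$\ell$ equivalence for $K$ by Theorem \ref{thm:DZ}. The maps \eqref{eq:FM} give a mod-$\ell$ equivalence between the two spaces on the right.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT12} A. Adem, F. R. Cohen and E. Torres-Giese, \emph{Commuting elements, simplicial spaces and filtrations of classifying spaces}, Math. Proc. Cambridge Philos. Soc. 152 (2012), 91--114.

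\bibitem{AG15} A. Adem and J. M. G\'omez, \emph{A classifying space for commutativity in Lie groups}, Algebr. Geom. Topol. 15 (2015), 493--535.

\bibitem{AnG09} K. K. S. Andersen and J. Grodal, \emph{The classification of $2$-compact groups}, J. Amer. Math. Soc. 22 (2009), 387--436.

\bibitem{AGMV08} K. K. S. Andersen, J. Grodal, J. M. M{\o}ller and A. Viruel, \emph{The classification of $p$-compact groups for $p$ odd}, Ann. of Math. 167 (2008), 95--210.

\bibitem{AGV} O. Antol\'in-Camarena, S. Gritschacher and B. Villarreal, \emph{Classifying spaces for commutativity of low-dimensional Lie groups}, arXiv:1802.03632.

\bibitem{AGVhigher} O. Antol\'in-Camarena, S. Gritschacher and B. Villarreal, \emph{Higher generation by abelian subgroups in Lie groups}, arXiv:2009.12257.

\bibitem{AV} O. Antol\'in-Camarena and B. Villarreal, \emph{Nilpotent $n$-tuples in $SU(2)$}, arXiv:1611.05937.

\bibitem{Bou82} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitre 9}, Masson, 1982.

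\bibitem{BK72} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Bre72} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{BrK02} C. Broto and N. Kitchloo, \emph{Classifying spaces of Kac--Moody groups}, Math. Z. 240 (2002), 621--649.

\bibitem{Car91} G. Carlsson, \emph{Equivariant stable homotopy and Sullivan's conjecture}, Invent. Math. 103 (1991), 497--525.

\bibitem{DZ87} W. Dwyer and A. Zabrodsky, \emph{Maps between classifying spaces}, in: Algebraic topology (Barcelona, 1986), Lecture Notes in Math. 1298, Springer, 1987, 106--119.

\bibitem{ERW19} J. Ebert and O. Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. 19 (2019), 2099--2150.

\bibitem{FM84} E. M. Friedlander and G. Mislin, \emph{Cohomology of classifying spaces of complex Lie groups and related discrete groups}, Comment. Math. Helv. 59 (1984), 347--361.

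\bibitem{GV} S. Gritschacher and B. Villarreal, \emph{On families of nilpotent subgroups and associated coset posets}, arXiv:2104.06869.

\bibitem{Lac69} R. C. Lacher, \emph{Cell-like mappings I}, Pacific J. Math. 30 (1969), 717--731.

\bibitem{Lan92} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992), 135--244.

\bibitem{MP96} J. Martino and S. Priddy, \emph{Unstable homotopy classification of $BG^\wedge_p$}, Math. Proc. Cambridge Philos. Soc. 119 (1996), 119--137.

\bibitem{Mis90} G. Mislin, \emph{On group homomorphisms inducing mod-$p$ cohomology isomorphisms}, Comment. Math. Helv. 65 (1990), 454--461.

\bibitem{Mol07} J. M. M{\o}ller, \emph{$N$-determined $2$-compact groups I, II}, Fund. Math. 195 and 196 (2007).

\bibitem{Not91} D. Notbohm, \emph{Maps between classifying spaces}, Math. Z. 207 (1991), 153--168.

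\bibitem{Not95} D. Notbohm, \emph{On the ``classifying space'' functor for compact Lie groups}, J. London Math. Soc. (2) 52 (1995), 185--198.

\bibitem{O14} C. Okay, \emph{Homotopy colimits of classifying spaces of abelian subgroups of a finite group}, Algebr. Geom. Topol. 14 (2014), 2223--2257.

\bibitem{OW20} C. Okay and B. Williams, \emph{On the mod-$\ell$ homology of the classifying space for commutativity}, Algebr. Geom. Topol. 20 (2020), 883--923. Section numbers refer to arXiv:1812.00142.

\bibitem{Qui71} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I}, Ann. of Math. 94 (1971), 549--572.

\bibitem{Rob96} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

\bibitem{Seg74} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\end{thebibliography}

\end{document}
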